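\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\title{Equitable screening with non-linear utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer screens agents with payments and ordeals and must give equal allocations to agents of equal merit. Tokarski showed that with linear utility she can implement every allocation that increases in merit, and conjectured a similar result for non-linear utility. I show that the unrestricted statement is false and identify a condition on costs, separation, that governs what remains true. Under a smoothness assumption and a curvature bound whose growth rate is optimal, separation is necessary and sufficient for the theorem to hold exactly. Without either assumption, it is necessary and sufficient for the theorem to hold approximately.
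\end{abstract}

\section{Introduction}

Many public programs let participants trade money against effort. An applicant for US citizenship can pay a filing fee or assemble the paperwork needed to have it waived. A workfare program offers cash to those willing to spend days on manual labor. The sums and hours involved can be large for a poor household, so there is little reason to expect that the last dollar or hour costs it as much as the first.

\citet{tokarski} showed that menus of this kind can reconcile screening with equity. In his model agents privately know their wealth and their need for a good, and agents of equal \emph{merit} must receive equal amounts of it. His Theorem 1 says that if utility is linear, payments and ordeals together implement every allocation that increases in merit. In his Section 6 he replaces linearity with single-crossing conditions and conjectures that a similar result holds. His proof does not carry over, since it relies on the convex characterization of \citet{rochet} and on averaging mechanisms.

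This paper asks when the conjecture is true. The answer turns on whether the instruments are \emph{separating}: for any two wealth levels, some combination of cash and ordeal should be arbitrarily attractive to the poorer agent and arbitrarily unattractive to the richer one. Theorem \ref{th:exact} shows that, under two regularity assumptions, separation is necessary and sufficient for Tokarski's conclusion. This contains the linear case and covers concave utility of consumption with convex disutility of effort. Theorem \ref{th:sharp} shows that neither assumption can be dropped, and that the growth rate allowed by the second cannot be improved. Theorem \ref{th:approx} dispenses with both: separation is exactly the condition under which all allocations increasing in merit are limits of implementable ones. Finally, an ordinal version of the conjecture holds with no added assumption at all (Proposition \ref{prop:rank}).

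The closest earlier work is Tokarski's. I take from it the model and the idea of deterring misreports of wealth by making ordeals rise steeply with poverty. That idea is related to the strongly truthful mechanisms of \citet{fiat}. The use of ordeals for targeting goes back to \citet{nz}.

The paper also relates to work on implementation without quasi-linearity. \citet{ns}, \citet{zhang} and \citet{tian} characterize implementability through duality, generalized convexity and cyclical monotonicity. Here such results would test a given pair of allocation and ordeal rules, whereas the difficulty is to find the ordeal rule. My Lemma \ref{lem:env} is the one-dimensional argument of \citet{gl}, written as a differential inequality in the manner of the generalized convexity of \citet{beckenbach} and \citet{peixoto}. The integral condition in Assumption \ref{ass:c} is Osgood's classical condition against blow-up.

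Section \ref{sec:model} presents the model and Section \ref{sec:imp} studies exact implementation. Sections \ref{sec:approx} and \ref{sec:rank} give the approximate and ordinal results, and Section \ref{sec:disc} concludes. Proofs not given in the text are in the appendix.

\section{Model}\label{sec:model}

Types $(\alpha,\beta)$ lie in an open, convex and bounded set $\Theta\subset\R\times\R_+$. Agents with higher $\alpha$ are poorer, and those with higher $\beta$ need the good more. An agent who receives $x\in[0,1]$, pays $p\in\R$ and completes an ordeal $q\ge0$ has utility
\[
v(\beta,x)-c(\alpha;p,q),\qquad c(\alpha;p,q):=w(\alpha,p)+z(\alpha,q).
\]
The functions $v,w,z$ are defined for all real $\alpha,\beta$, are twice continuously differentiable, and vanish when their second argument is zero. They satisfy
\[
w_p>0,\quad z_q>0,\quad v_{\beta x}>0,\quad w_{\alpha p}>0,\quad z_{\alpha q}<0,
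\]
and $v_x>0$ for $\beta>0$. This is the model of \citet[Section 6]{tokarski}.\footnote{He asks that $v_x>0$ for all real $\beta$. The weaker requirement admits $v=\beta x$. The counterexamples in Theorem \ref{th:sharp} satisfy the stronger one.}

An allocation rule $x:\Theta\to[0,1]$ is \emph{implementable} if there are payment and ordeal rules under which no type gains by taking another type's bundle (IC) and every type gets non-negative utility (IR). It is \emph{approximately implementable} if some sequence of implementable rules converges to it at Lebesgue-almost every type.

I call a pair $(p,q)$ an \emph{option}. Monotonicity is meant weakly unless stated otherwise. The sign conditions imply:
\begin{enumerate}
\item[(C1)] If $p>p'$, then $w(\cdot,p)-w(\cdot,p')$ is positive and strictly increasing. If $q>q'$, then $z(\cdot,q)-z(\cdot,q')$ is positive and strictly decreasing.
\item[(C2)] $c_\alpha$ is strictly increasing in $p$ and strictly decreasing in $q$. If $p\le0$, then $w_\alpha,z_\alpha\le0$.
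\item[(C3)] If two distinct options cost the same at $\alpha=t$, the one with the larger ordeal has the smaller payment. It is cheaper for $\alpha>t$ and more costly for $\alpha<t$.
\end{enumerate}

\subsection{Equity constraint}

A \emph{merit function} is a $C^2$ function $\eta:\R^2\to\R$ whose first partial derivatives are positive and bounded away from zero. Write $\eta(\Theta)=(\underline\eta,\overline\eta)$. A rule is \emph{equitable} if $x=\hat x\circ\eta$ for some function $\hat x$, and \emph{merit-increasing} if, in addition, $\hat x$ is increasing. One direction of Tokarski's theorem (his Lemma 1) does not need linearity.

\begin{lemma}\label{lem:inc}
Every equitable and implementable rule is merit-increasing.
\end{lemma}
\begin{proof}
Adding the IC constraints of two types with the same $\alpha$ and using $v_{\beta x}>0$ shows that $x$ increases in $\beta$. As $\Theta$ is open and $\eta_\beta>0$, the function $\hat x$ is increasing near every point of $(\underline\eta,\overline\eta)$, and hence on the whole interval.
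\end{proof}

\section{Implementable equitable allocations}\label{sec:imp}

I now ask when the converse holds. I first derive a necessary condition, then show that it is sufficient for regular preferences, and finally show that regularity is needed.

\subsection{Separating instruments}

\begin{definition}
The instruments are \textbf{separating} if for all $\alpha<\alpha'$ and $K>0$ there is an option with $c(\alpha;p,q)\ge K$ and $c(\alpha';p,q)\le-K$.
\end{definition}

\begin{lemma}\label{lem:sep}
The instruments are separating if and only if both of the following hold:
\begin{enumerate}
\item[(R)] For every $\alpha$, $\ \lim_{p\to-\infty}w(\alpha,p)=-\infty$ and $\lim_{q\to\infty}z(\alpha,q)=\infty$.
\item[(D)] For all $\alpha<\alpha'$, $\ c(\alpha;p,q)-c(\alpha';p,q)\to\infty$ as $(p,q)\to(-\infty,\infty)$.
\end{enumerate}
\end{lemma}

Under (R), the options with $p\le0$ that cost $y$ at wealth level $t$ form an \emph{indifference curve} $q\mapsto(p(q),q)$. It is defined for all $q\geq 0$ with $z(t,q)\ge y$, and $p(q)$ decreases continuously to $-\infty$.

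\begin{proof}
The option in the definition has $w(\alpha',p)\le-K$, so $p<0$ and $z(\alpha,q)\ge K$. This gives (R). The difference in (D) is unbounded above and, by (C2), increases in $-p$ and $q$. This gives (D). For the converse, follow the zero-cost indifference curve of $t=(\alpha+\alpha')/2$ and apply (D) to $\alpha<t$ and to $t<\alpha'$.
\end{proof}

\begin{proposition}\label{prop:nec}
Suppose $v(\beta,1)\to\infty$ as $\beta\to\infty$. If the instruments are not separating, then for some rectangle $\Theta$ and some linear merit function there is a merit-increasing rule that is not even approximately implementable.
\end{proposition}

Intuitively, equity may require giving the good to a poor agent who values it little and denying it to a rich agent who values it greatly. The option attached to the good must then be acceptable to the former and very costly to the latter.

\subsection{Screening with regular preferences}

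The main positive result uses two assumptions.

\begin{assumption}\label{ass:v}
On bounded sets, $v_{\beta x}$ is Lipschitz in $\beta$, uniformly in $x$.
\end{assumption}

\begin{assumption}\label{ass:c}
For every compact interval $I$ there is a continuous increasing function $h:\R_+\to(0,\infty)$ with $\int_0^\infty ds/h(s)=\infty$ such that
\begin{equation}\label{eq:curv}
c_{\alpha\alpha}(\alpha;p,q)\ge-h\big(|c_\alpha(\alpha;p,q)|\big)\qquad\text{for all }\alpha\in I,\ p\le0,\ q\ge0.
\end{equation}
\end{assumption}

The bound \eqref{eq:curv} is one-sided. It allows costs to be arbitrarily convex in $\alpha$ and only limits how fast their concavity grows with their slope.

\begin{theorem}\label{th:exact}
Let Assumptions \ref{ass:v} and \ref{ass:c} hold. If the instruments are separating then, for every $\Theta$ and $\eta$, a rule is equitable and implementable if and only if it is merit-increasing. If $v(\beta,1)\to\infty$ as $\beta\to\infty$, separation is also necessary for this conclusion.
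\end{theorem}

The linear model is separating and satisfies both assumptions with an affine $h$, so Theorem \ref{th:exact} contains Theorem 1 of \citet{tokarski}.

The proof has three steps. I first write down the tariff the designer would use if she observed wealth. She may add to it any function $\psi$ of wealth without changing the quantities agents choose. Next, I show that wealth is reported truthfully if $\psi$ satisfies a family of differential inequalities. Finally, I solve all of these inequalities with one differential equation. The first two steps use neither separation nor the two assumptions.

\begin{proof}
By Lemma \ref{lem:inc} and Proposition \ref{prop:nec}, it remains to implement a given merit-increasing rule $x=\hat x\circ\eta$ with separating instruments. Let $I=[\underline\alpha,\overline\alpha]$ be the closure of the set of wealth levels in $\Theta$.

\textbf{Step 1: The tariff.} Define $b(\alpha,m)$ by $\eta(\alpha,b(\alpha,m))=m$. As $\eta_\beta$ is bounded away from zero, $b$ is well defined and $C^2$ on $\R^2$. Let $m(s)=\inf\{m\in(\underline\eta,\overline\eta):\hat x(m)\ge s\}$, with $m(s)=\overline\eta$ if the set is empty, and put
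\begin{equation}\label{eq:T}
T(\alpha,\xi)=\int_0^\xi v_x\big(b(\alpha,m(s)),s\big)\,ds .
\end{equation}
For any type, $b(\alpha,m(s))\le\beta$ if $s\le x(\alpha,\beta)$, and $b(\alpha,m(s))\ge\beta$ if $s>x(\alpha,\beta)$. Since $v_{\beta x}>0$,
\begin{equation}\label{eq:opt}
x(\alpha,\beta)\in\arg\max_{\xi\in[0,1]}\ \{v(\beta,\xi)-T(\alpha,\xi)\}.
\end{equation}
The maximum is non-negative, as $\xi=0$ yields zero.

\textbf{Step 2: Eliciting wealth.} Consider the map $(\alpha,p,q)\mapsto(\alpha,c,c_\alpha)$ on the region $p<0$, $q>0$. It is injective by (C2) and (C3), and its Jacobian is $w_pz_{\alpha q}-z_qw_{\alpha p}<0$. It is therefore a $C^1$ diffeomorphism onto an open set $\Omega\subset\R^3$, and $F(\alpha,c,c_\alpha):=c_{\alpha\alpha}$ defines a continuous function on $\Omega$. If a function $y$ satisfies $(t,y(t),y'(t))\in\Omega$, let $(p(t),q(t))$ be the corresponding option. Its cost is tangent to $y$ at $t$.

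\begin{lemma}\label{lem:env}
Let $y$ have a Lipschitz derivative on an interval $J$, and suppose that on $J$
\begin{equation}\label{eq:ineq}
(t,y,y')\in\Omega\ \text{ everywhere},\qquad y''\le F(t,y,y')\ \text{ almost everywhere}.
\end{equation}
Then $q(t)$ is increasing, $p(t)$ is decreasing, and $c(\alpha;p(t),q(t))\ge y(\alpha)$ for all $\alpha,t\in J$.
\end{lemma}

Suppose we find $\psi\le0$ such that $y=\psi+T(\cdot,\xi)$ satisfies the hypotheses of Lemma \ref{lem:env} on $I$ for every $\xi$ in the range of $x$. Give type $(\alpha,\beta)$ the quantity $\xi=x(\alpha,\beta)$ and the option tangent to $\psi+T(\cdot,\xi)$ at $\alpha$. Her utility is $v(\beta,\xi)-T(\alpha,\xi)-\psi(\alpha)\ge0$. By the lemma, any assigned bundle with quantity $\xi'$ gives her at most $v(\beta,\xi')-T(\alpha,\xi')-\psi(\alpha)$. Thus \eqref{eq:opt} implies IC, and $x$ is implementable.

\textbf{Step 3: Constructing $\psi$.} I first show that for every $t$,
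\begin{equation}\label{eq:slope}
c_\alpha(t;p,q)\to-\infty\quad\text{as }(p,q)\to(-\infty,\infty).
\end{equation}
Take $h$ for the interval $[t,t+1]$ and let $\Phi(s)=\int_0^s1/h$. For an option with $p\le0$, the function $\sigma=-c_\alpha(\cdot\,;p,q)\ge0$ satisfies $\sigma'\le h(\sigma)$. Hence $\Phi(\sigma)\le\Phi(\sigma(t))+1$ on $[t,t+1]$. As $\Phi$ is unbounded, a bound on $\sigma(t)$ over all such options would also bound $c(t;p,q)-c(t+1;p,q)$, contradicting (D). Now (C2) gives \eqref{eq:slope}.

By Assumption \ref{ass:v}, some $K>0$ bounds $|T|$, $|T_\alpha|$ and the Lipschitz constant of $T_\alpha(\cdot,\xi)$ on $I$, for all $\xi$. Take $h$ for $I$ and let
\[
S'=h(S+K)+K,\qquad S(\underline\alpha)=S_0>0,\qquad \psi(\alpha)=-\int_{\underline\alpha}^\alpha S .
\]
The solution exists on all of $I$ because $\int^\infty ds/(h(s+K)+K)=\infty$. Clearly $\psi\le0$. For $y=\psi+T(\cdot,\xi)$ we have $|y'|\le S+K$ and so, almost everywhere,
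\[
y''\le-h(S+K)\le-h(|y'|).
\]
By \eqref{eq:curv}, the second condition in \eqref{eq:ineq} thus holds on any interval where the first does.

It remains to keep $(t,y,y')$ in $\Omega$. The indifference curves of $\underline\alpha$ with costs in $[-K,K]$ start in a bounded set of options, and have $p<0<q$ beyond their starting points. Along each of them $c_\alpha(\underline\alpha;p,q)$ falls continuously to $-\infty$, by \eqref{eq:slope}. Hence, for $S_0$ large, $(t,y,y')\in\Omega$ at $t=\underline\alpha$ for every $\xi$.

Fix $\xi$ and suppose there is a first $t^*\in I$ at which $(t,y,y')\notin\Omega$. By Lemma \ref{lem:env}, $q(t)$ and $-p(t)$ increase on $[\underline\alpha,t^*)$. On this interval the sum $w(t,p(t))+z(t,q(t))=y(t)$ is bounded, while $w(t,p(t))\le w(\underline\alpha,p(t))$ and $z(t,q(t))\ge z(t^*,q(t))$. By (R), either both $p(t)$ and $q(t)$ diverge as $t\uparrow t^*$, or neither does. If both diverge, (C2) gives $y'(t^*)\le c_\alpha(t^*;p,q)$ for every option $(p,q)$, contradicting \eqref{eq:slope}. If neither does, their limit is an option with $p<0<q$ tangent to $y$ at $t^*$, contradicting the choice of $t^*$.
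\end{proof}

The theorem gives a simple answer for a standard specification with income effects.

\begin{corollary}\label{cor}
Let $v$ satisfy Assumption \ref{ass:v} and $v(\beta,1)\to\infty$ as $\beta\to\infty$. Let
\[
w(\alpha,p)=u(Y(\alpha))-u(Y(\alpha)-p),\qquad z(\alpha,q)=k(\omega(\alpha)q),
\]
where all functions are $C^2$, $u'>0>u''$, $Y'<0$, $\omega>0>\omega'$, $k(0)=0$, $k'>0$ and $k''\ge0$. Then all merit-increasing rules are implementable, for all $\Theta$ and $\eta$, if and only if the utility of consumption $u$ is unbounded above.
\end{corollary}
\begin{proof}
For $p\le0$ we have $w_{\alpha\alpha}\ge-|Y''|u'(Y)+(Y')^2u''(Y)$ and $z_{\alpha\alpha}\ge-|\omega''/\omega'|\,|z_\alpha|$. Since $|z_\alpha|\le|c_\alpha|$, Assumption \ref{ass:c} holds with an affine $h$. Convexity of $k$ gives (D) and the second half of (R). The first half holds exactly when $u$ is unbounded above.
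\end{proof}

\subsection{Screening with irregular preferences}

One might expect the two assumptions to be artifacts of the proof. In fact the conclusion can fail without either of them, even though the designer has unlimited power to reward and punish.

\begin{theorem}\label{th:sharp}
In each of the following cases there is an environment with separating instruments and a linear merit function in which some affine merit-increasing rule is not implementable.
\begin{enumerate}
\item[(a)] Utility is $C^\infty$, is linear in $x$ and $p$, and satisfies \eqref{eq:curv} for all $\alpha\in\R$. Here $h:\R_+\to(0,\infty)$ is any prescribed continuous increasing function with $\int_0^\infty ds/h(s)<\infty$.
\item[(b)] Costs are linear, $c=e^\alpha p+e^{-\alpha}q$, so that Assumption \ref{ass:c} holds.
\end{enumerate}
\end{theorem}

Thus, given separation and Assumption \ref{ass:v}, the bound \eqref{eq:curv} guarantees Tokarski's conclusion if and only if $\int_0^\infty 1/h=\infty$. Growth of order $s\log s$ is allowed, and growth of order $s\log^2s$ is not.

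The obstruction in (a) works like a ratchet. Along every iso-merit curve, poorer agents must take larger ordeals. Equity also fixes the gap in cost between any two such curves. If costs ripple with wealth, the ordeals on different curves must be realigned again and again, and every realignment can only raise them. When larger ordeals ripple faster, this drives ordeals to infinity within a bounded range of wealth.

\section{Approximate implementation}\label{sec:approx}

The failures in Theorem \ref{th:sharp} disappear once small errors are tolerated. The next result uses neither Assumption \ref{ass:v} nor Assumption \ref{ass:c}.

\begin{theorem}\label{th:approx}
Consider the following statements.
\begin{enumerate}
\item[(i)] The instruments are separating.
\item[(ii)] For every $\Theta$, every measurable rule that increases in $\beta$ is approximately implementable by finite menus.
\item[(iii)] For every $\Theta$ and $\eta$, every merit-increasing rule is approximately implementable.
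\end{enumerate}
Then (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). If $v(\beta,1)\to\infty$ as $\beta\to\infty$, the three are equivalent.
\end{theorem}

Monotonicity in $\beta$ would be needed even if wealth were public. Separating instruments therefore let the designer approximate any measurable allocation she could implement by observing wealth.

The proof cuts the wealth interval into cells and matches the desired tariff at their endpoints. Each cell uses up a band of ordeals, and the error inside the cell is small if the cost of that band varies little across it. Simply refining the cells is not enough, because more cells require larger ordeals, whose cost may vary faster. The key observation is that the cost of a band is monotone in wealth. A band whose cost varies a great deal must be very costly to richer agents, and can then be subdivided to serve all of them. Lemma \ref{lem:stair} turns this into an induction.

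\section{Implementable rankings}\label{sec:rank}

Without separation the designer may be unable to make allocations differ by much. She can nevertheless always order agents as equity demands.

\begin{proposition}\label{prop:rank}
In every environment of Section \ref{sec:model} and for every merit-increasing rule $x$, there is a strictly increasing $\phi:[0,1]\to[0,1]$ such that $\phi\circ x$ is implementable.
\end{proposition}

Together with Lemma \ref{lem:inc}, this shows that the rankings of agents produced by equitable implementable rules are exactly the same as in the linear model. In particular, some implementable equitable rule is strictly increasing in merit.

\section{Discussion}\label{sec:disc}

That the two instruments favor different groups is enough to make equitable screening possible. Whether they deliver every merit-increasing allocation depends on whether this difference remains strong at high stakes. Corollary \ref{cor} shows that it need not, for instance under constant absolute risk aversion.

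Three limitations deserve mention. First, as in Tokarski's model, there is no budget constraint, and the constructions may use large subsidies and ordeals. Second, the approximating rules in Theorem \ref{th:approx} need not be exactly equitable. Third, Assumption \ref{ass:c} is optimal among bounds of the form \eqref{eq:curv}, but I do not classify the individual cost functions that violate it and still allow exact implementation.

\appendix
\section{Omitted proofs}

\subsection{Proof of Proposition \ref{prop:nec}}

Suppose all such rules are approximately implementable. I verify (R) and (D). Fix $\alpha<\alpha'$ and $L>1$, and let $\Theta=(\alpha,\alpha')\times(0,L+1)$. If a linear merit function puts enough weight on wealth, some merit-increasing rule equals $0$ on the left third of $\Theta$ and $1$ on the right third. Choose $(\alpha_1,\beta_1)$ in the left third with $\beta_1>L$, and $(\alpha_2,\beta_2)$ in the right third with $\beta_2<1$, such that the approximating rules converge at both.

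Let $(p_1,q_1)$ and $(p_2,q_2)$ be the options of these types far along the sequence, and let $f=c(\cdot\,;p_1,q_1)$ and $g=c(\cdot\,;p_2,q_2)$. Put $B=v(1,1)$ and $\Lambda=v(L,1)>B$. The two IC and two IR constraints give
\[
g(\alpha_1)-f(\alpha_1)\ge\Lambda,\qquad g(\alpha_2)-f(\alpha_2)\le B,\qquad p_1\le1,\qquad g(\alpha_2)\le B .
\]
Let $\Delta=z(\cdot,q_2)-z(\cdot,q_1)$. If $p_2\le p_1$, then $\Delta(\alpha_1)\ge\Lambda$. If $p_2>p_1$, (C1) gives $\Delta(\alpha_1)-\Delta(\alpha_2)\ge\Lambda-B>0$, so $q_2>q_1$ and $\Delta(\alpha_1)\ge\Lambda-B$. In both cases $z(\alpha,q_2)\ge\Lambda-B$. Letting $L\to\infty$ shows that $q_2\to\infty$ and that $z(\alpha,\cdot)$ is unbounded. As $\alpha$ was arbitrary, $z(\alpha',\cdot)$ is unbounded too.

Next, $w(\alpha_2,p_2)\le B-z(\alpha',q_2)\to-\infty$. So for large $L$ we have $p_2<0$ and $w(\alpha',p_2)\le w(\alpha_2,p_2)\to-\infty$. This proves (R). Finally, $g$ is then decreasing, and $p_1\le1$ gives $f(\alpha_2)-f(\alpha_1)\le w(\alpha',1)$. Hence
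\[
g(\alpha)-g(\alpha')\ge g(\alpha_1)-g(\alpha_2)\ge\Lambda-B-w(\alpha',1)\to\infty,
\]
which, with (C2), proves (D). \qed

\subsection{Proof of Lemma \ref{lem:env}}

The functions $p(t),q(t)$ are locally Lipschitz. Differentiating the identities $c(t;p(t),q(t))=y(t)$ and $c_\alpha(t;p(t),q(t))=y'(t)$ gives, almost everywhere,
\begin{equation}\label{eq:pq}
w_p\,p'+z_q\,q'=0,\qquad \Big(\frac{w_{\alpha p}z_q}{w_p}-z_{\alpha q}\Big)q'=F(t,y,y')-y''.
\end{equation}
The term in parentheses is positive, so $q'\ge0\ge p'$. For fixed $\alpha$,
\[
\frac{d}{dt}\,c(\alpha;p(t),q(t))=w_p(\alpha,p)\,q'\left[\frac{z_q(\alpha,q)}{w_p(\alpha,p)}-\frac{z_q(t,q)}{w_p(t,p)}\right].
\]
As $z_q/w_p$ decreases in $\alpha$, the bracket has the sign of $t-\alpha$. The cost is therefore minimized at $t=\alpha$, where it equals $y(\alpha)$. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

Both examples use
\[
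\Theta=\{0<\alpha<1,\ 1<\alpha+\beta<3\},\qquad \eta=\alpha+\beta,\qquad \hat x(m)=(m-1)/2,
\]
and preferences of the form
\[
v=e^\beta x+\gamma(2x+1-\beta)-\gamma(1-\beta),\qquad w=e^\alpha p,\qquad z=2e^\alpha\int_\alpha^\infty e^{-2t}H(t,q)\,dt .
\]
Here $\gamma$ is $C^2$, has compact support, and is scaled down so that $v_x,v_{\beta x}>0$ everywhere. The function $H$ is smooth, equals $q$ for $\alpha\notin[-1,2]$, and satisfies $H(\alpha,0)=0$ and $|H_q-1|\le1/6$. Since $z_\alpha=z-2e^{-\alpha}H$, we get
\begin{equation}\label{eq:z}
\tfrac56e^{-\alpha}\le z_q\le\tfrac76e^{-\alpha},\qquad z_{\alpha q}\le-\tfrac12e^{-\alpha},\qquad z_{\alpha\alpha}=z-2e^{-\alpha}H_\alpha .
\end{equation}
Thus the conditions of Section \ref{sec:model} hold, as do (R) and (D).

Suppose $\hat x\circ\eta$ is implementable. For $m\in(1,3)$ and $\alpha\in(0,1)$, let $q_m(\alpha)$ be the ordeal of type $(\alpha,m-\alpha)$ and $y_m(\alpha)$ her total cost. The IC constraints between types of equal wealth place $y_{m'}(\alpha)-y_m(\alpha)$ between the values of $v(\beta,\hat x(m'))-v(\beta,\hat x(m))$ at $\beta=m-\alpha$ and at $\beta=m'-\alpha$. So $\partial y_m/\partial m=\frac12v_x(m-\alpha,\hat x(m))=\frac12e^{m-\alpha}+\gamma'(\alpha)$, and
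\begin{equation}\label{eq:gap}
y_m(\alpha)-y_2(\alpha)=e^{-\alpha}\tau(m)+(m-2)\gamma'(\alpha),\qquad \tau(m):=\tfrac12(e^m-e^2).
\end{equation}
The IC constraints between types of equal merit give, for $\alpha<\alpha'$,
\[
2\int_\alpha^{\alpha'}e^{-2t}H(t,q_m(\alpha))\,dt\ \le\ e^{-\alpha}y_m(\alpha)-e^{-\alpha'}y_m(\alpha')\ \le\ 2\int_\alpha^{\alpha'}e^{-2t}H(t,q_m(\alpha'))\,dt .
\]
Hence $q_m$ is increasing. Writing $Q_m(\alpha)$ for its right limit, the right derivative of $e^{-\alpha}y_m(\alpha)$ is $-2e^{-2\alpha}H(\alpha,Q_m(\alpha))$. With \eqref{eq:gap}, this gives for all $\alpha$ and $m$:
\begin{equation}\label{eq:key}
H(\alpha,Q_m(\alpha))-H(\alpha,Q_2(\alpha))=\tau(m)+\tfrac12(m-2)e^\alpha\big(\gamma'(\alpha)-\gamma''(\alpha)\big).
\end{equation}

\textbf{Part (b).} Take $H=q$, so that $z=e^{-\alpha}q$, and choose $\gamma$ with $\gamma''$ nowhere differentiable on $(0,1)$. The left side of \eqref{eq:key} is a difference of monotone functions, so it is differentiable almost everywhere. For $m\ne2$ the right side is nowhere differentiable, a contradiction.

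\textbf{Part (a).} Take $\gamma=0$. Let $\chi,\theta:\R\to[0,1]$ be smooth, with $\chi$ supported in $(0,1)$ and equal to $1$ on $[\frac14,\frac34]$, and $\theta$ supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Put
\[
H(\alpha,q)=q+\varepsilon\,\theta(\alpha)\sum_{k\ge1}\chi(q-k)\sin\big(N(k)\alpha+4\pi q\big),\qquad N(s)=A\,h(s/15).
\]
Choose $\varepsilon>0$ with $\varepsilon(\|\chi'\|_\infty+4\pi)\le1/6$, and then $A$ so large that $\int_0^\infty ds/(\varepsilon N(s))<1$. Then $H$ has the properties required above, and $|H-q|\le1$.

Let $S(\alpha)=H(\alpha,Q_2(\alpha))\ge0$ and fix $\alpha\in(0,1)$. Choose an integer $k\in[S(\alpha)+1,S(\alpha)+2]$ and a point $q^*\in[k+\frac14,k+\frac34]$ with $\cos(N(k)\alpha+4\pi q^*)=1$. Then
\[
H_\alpha(\alpha,q^*)=\varepsilon N(k)\ge\varepsilon N(S(\alpha)),\qquad 0\le H(\alpha,q^*)-S(\alpha)\le4 .
\]
The range of $\tau$ contains $[0,4]$, so \eqref{eq:key} shows that $q^*=Q_m(\alpha)$ for some $m$. For $\alpha'>\alpha$, \eqref{eq:key} and the monotonicity of $Q_m$ give
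\[
S(\alpha')-S(\alpha)=H(\alpha',Q_m(\alpha'))-H(\alpha,q^*)\ge H(\alpha',q^*)-H(\alpha,q^*).
\]
It follows that $\Psi(\alpha)=\int_0^{S(\alpha)}ds/(\varepsilon N(s))$ has lower right derivative at least $1$ at every point. It is also right-continuous and can only jump upward, because the same holds for $Q_2$. Hence $\Psi(\alpha)-\alpha$ is increasing on $(0,1)$. This contradicts $0\le\Psi\le\int_0^\infty ds/(\varepsilon N(s))<1$.

It remains to obtain \eqref{eq:curv}. For $p\le0$, \eqref{eq:z} gives $|c_\alpha|\ge e^\alpha|p|+\frac12e^{-\alpha}q$. For $\alpha\in[-1,2]$ this is at least $q/15$, so
\[
|H_\alpha|\le\|\theta'\|_\infty+N(q)\le\|\theta'\|_\infty+A\,h(|c_\alpha|).
\]
For other $\alpha$ we have $H_\alpha=0$. Therefore
\[
c_{\alpha\alpha}=e^\alpha p+z-2e^{-\alpha}H_\alpha\ge-|c_\alpha|-2e\big(\|\theta'\|_\infty+A\,h(|c_\alpha|)\big)\ge-\lambda\,h(|c_\alpha|)
\]
for some constant $\lambda>0$, since $h\ge h(0)>0$ and $s/h(s)\le\int_0^\infty1/h$. Finally, multiply utility by $\lambda$ and relabel wealth $\alpha$ as $\lambda\alpha$. This does not affect implementability, leaves $c_\alpha$ unchanged, and divides $c_{\alpha\alpha}$ by $\lambda$. \qed

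\subsection{Proof of Theorem \ref{th:approx}}

Clearly (ii) implies (iii), and the last claim follows from Proposition \ref{prop:nec} once we show that (i) implies (ii). This takes two lemmas.

Fix $K>0$. For an interval of ordeals $Q=[r,r']$, let $\mu_t(Q)=(z(t,r')-z(t,r))/K$. This is a non-atomic measure that decreases in $t$. A \emph{box} is a rectangle $[t,t']\times Q$ with $\mu_t(Q)\ge1$. Its \emph{drop} is $\mu_t(Q)-\mu_{t'}(Q)$, which is the integral of $|z_{\alpha q}|/K$ over the box. Its \emph{loss} is $(t'-t)\min\{1,\text{drop}\}$. A \emph{staircase} in $[s,t]\times B$ is a finite sequence of boxes $[t_{i-1},t_i]\times Q_i$, where $s=t_0<t_1<\dots<t_k=t$, $Q_i\subset B$ and $\max Q_i\le\min Q_{i+1}$.

\begin{lemma}\label{lem:stair}
Let $s<t$, let $n\ge1$ be an integer, and let $B$ be a compact interval with $\mu_t(B)\ge2n^3$. Then there is a staircase in $[s,t]\times B$ with total loss at most $36(t-s)/n$.
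\end{lemma}
\begin{proof}
Fix $s$ and a compact interval $B^*$. I prove the claim for all $t>s$ and $B\subset B^*$ by downward induction on $n$. It is vacuous when $2n^3>\mu_s(B^*)$, so assume it holds for $2n$.

Let $\ell=t-s$. Cut $[s,t]$ into $n$ equal intervals $J_i=[s_{i-1},s_i]$. Cut $B$, from bottom to top, into intervals $B_1,\dots,B_n$ with $\mu_t(B_i)\ge2n^2$. Call $i$ \emph{light} if $\mu_{s_{i-1}}(B_i)\le17n^3$, and \emph{heavy} otherwise.

Let $i$ be light. Cut $J_i$ into $n^2$ equal cells, and $B_i$ into $2n^2$ consecutive bands of $\mu_t$-measure at least $1$. For each $d\in\{0,\dots,n^2-1\}$, pairing the $j$th cell with the $(j+d)$th band gives a staircase in $J_i\times B_i$. The boxes of these $n^2$ staircases have disjoint interiors, so their drops sum to at most $17n^3$. One of the staircases thus has total drop at most $17n$, and total loss at most $17|J_i|/n$.

If all indices are light, join these staircases. Otherwise let $i$ be the last heavy index and use them on $[s_i,t]$, at a loss of at most $17\ell/n$. Split $B_i$ into an upper part of $\mu_{s_{i-1}}$-measure $1$ and a lower part of $\mu_{s_{i-1}}$-measure at least $16n^3=2(2n)^3$. The upper part forms a box over $J_i$ with loss at most $\ell/n$. If $i>1$, the induction hypothesis gives a staircase over $[s,s_{i-1}]$ within the lower part, with loss at most $18\ell/n$. The total is at most $36\ell/n$.
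\end{proof}

\begin{lemma}\label{lem:menus}
Let the instruments be separating, let $T_0=0$, and let $T_1,\dots,T_n:I\to[0,K]$ be measurable, where $I=[\underline\alpha,\overline\alpha]$. For every $\varepsilon>0$ there are finite sets of options $M_0,\dots,M_n$ such that the functions $y_j(\alpha)=\min_{(p,q)\in M_j}c(\alpha;p,q)$ satisfy $y_0\le0$ on $I$, and $\max_j|y_j-y_0-T_j|\le\varepsilon$ outside a set of measure at most $\varepsilon$.
\end{lemma}
\begin{proof}
As step functions are dense in measure, we may assume the $T_j$ are step functions. Cut $I$ into finitely many intervals, alternately called \emph{holding} and \emph{resetting}, starting and ending with holding ones. Do so in such a way that each $T_j$ equals a constant $d_j\in[0,K]$ on each holding interval, and the resetting intervals have arbitrarily small total length.

I divide these intervals into cells and, moving from left to right, choose one option for each cell and each $j$. These form $M_j$. For fixed $j$, ordeals will increase from cell to cell, and consecutive options will cost the same at the common endpoint of their cells. By (C3), each option is then the cheapest in $M_j$ on its own cell, so later choices do not alter $y_j$ on earlier cells.

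Start from $y_j(\underline\alpha)=d_j-K$. All payments will be non-positive, so $y_0$ is decreasing and $y_0\le-K$. I maintain $y_j=y_0+d_j$ at all cell endpoints of a holding interval. In particular, $y_j(t)\le0$ at the left endpoint $t$ of every cell. By (R), for every $q\ge0$ there is then a unique $p_j(q)\le0$ with $c(t;p_j(q),q)=y_j(t)$. It remains to choose the ordeals.

\textbf{Resetting intervals.} Such an interval $[t,t']$ is a single cell. By (D), $c(t';p_j(q),q)$ falls continuously to $-\infty$ as $q\to\infty$. Any sufficiently negative values $y_j(t')$ can therefore be reached with ordeals above all those used so far. Choose values with the differences required by the next holding interval.

\textbf{Holding intervals.} By (R) and Lemma \ref{lem:stair}, there is a staircase over the interval that lies above all ordeals used so far and has arbitrarily small total loss. The bases of its boxes are the cells. For a box $[t,t']\times[r,r']$, give $j=0$ the ordeal $r$. For $j\ge1$, let $\bar q\in[r,r']$ solve $z(t,\bar q)-z(t,r)=d_j$. For $q\in[r,\bar q]$, consider the cost difference
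\[
D_q(\alpha)=\big[w(\alpha,p_j(q))-w(\alpha,p_0(r))\big]+\big[z(\alpha,q)-z(\alpha,r)\big].
\]
We have $D_q(t)=d_j$, so $p_j(q)\ge p_0(r)$, with equality at $\bar q$. By (C1), the first bracket increases in $\alpha$ and the second decreases. The second vanishes when $q=r$ and the first when $q=\bar q$. Hence $D_r(t')\ge d_j\ge D_{\bar q}(t')$, and we can choose $q\in[r,\bar q]$ with $D_q(t')=d_j$.

For this $q$, the two brackets change across the cell in opposite directions by the same amount, $K(\mu_t-\mu_{t'})([r,q])$. This is at most $K\min\{1,\text{drop}\}$, and it bounds $|y_j-y_0-d_j|$ on the cell. So the integral of $|y_j-y_0-T_j|$ over the holding interval is at most $K$ times the total loss. Markov's inequality completes the proof.
\end{proof}

Now let $x$ be measurable and increasing in $\beta$. It suffices to approximate $x$ in measure, since a subsequence then converges almost everywhere. Replacing $x$ by $\lfloor nx\rfloor/n$, we may assume that its values lie among $\xi_j=j/n$, $0\le j\le n$. For each non-empty section $\Theta_\alpha=\{\beta:(\alpha,\beta)\in\Theta\}$, let
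\[
b_j(\alpha)=\inf\Theta_\alpha+\big|\{\beta\in\Theta_\alpha:x(\alpha,\beta)<\xi_j\}\big|,\qquad
T_j=\sum_{i=1}^j\big[v(b_i,\xi_i)-v(b_i,\xi_{i-1})\big],
\]
where $|\cdot|$ is Lebesgue measure. The $T_j$ are measurable, bounded and non-negative. For almost every type, $\beta$ differs from all the $b_j(\alpha)$. For such a type, $\beta>b_j(\alpha)$ if and only if $x(\alpha,\beta)\ge\xi_j$, so $x(\alpha,\beta)$ is the unique quantity maximizing $v(\beta,\xi_j)-T_j(\alpha)$.

Apply Lemma \ref{lem:menus} with $\varepsilon=2^{-k}$ and offer each $\xi_j$ with the options in $M_j$. Let every type take a best item, with ties broken in a fixed order. This mechanism satisfies IC, and it satisfies IR because $y_0\le0$. By the Borel--Cantelli lemma, $y_j-y_0\to T_j$ almost everywhere as $k\to\infty$. Hence almost every type eventually chooses $x(\alpha,\beta)$. \qed

\subsection{Proof of Proposition \ref{prop:rank}}

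I use Steps 1 and 2 of the proof of Theorem \ref{th:exact}. Choose $q_0>0$ with $c(\underline\alpha;-1,q_0)<0$, and let
\[
q(t)=q_0+\varepsilon(t-\underline\alpha),\qquad p'(t)=-\varepsilon\,\frac{z_q(t,q(t))}{w_p(t,p(t))},\qquad p(\underline\alpha)=-1 .
\]
For small $\varepsilon>0$ the solution exists on $I$ and stays in $[-2,-1]$. Put $\psi(t)=c(t;p(t),q(t))$. Then $\psi'=c_\alpha(t;p(t),q(t))<0$, so $\psi$ is negative and $C^2$, and $(t,\psi,\psi')\in\Omega$. By \eqref{eq:pq}, $\psi''<F(t,\psi,\psi')$ on $I$. As $\Omega$ is open and $F$ is continuous, there is $\delta>0$ such that $\psi+g$ satisfies \eqref{eq:ineq} whenever $\|g\|_{C^2(I)}\le\delta$.

Enumerate the rationals in $(0,1)$ as $r_1,r_2,\dots$ and let $\phi(\xi)=\sum_{k:\,r_k<\xi}\varepsilon_k$, where $0<\varepsilon_k\le2^{-k}$. This function is strictly increasing. The intervals $(\phi(r_k),\phi(r_k)+\varepsilon_k)$ with $r_k<\xi$ are disjoint and fill $[0,\phi(\xi)]$ up to a null set. For $s$ in the $k$th interval, $\phi(\hat x(m))\ge s$ if and only if $\hat x(m)>r_k$. So the threshold $m(s)$ of the rule $\phi\circ x$ is a constant $m_k$ there, which does not depend on the weights. The tariff \eqref{eq:T} of $\phi\circ x$ is therefore
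\[
T(\alpha,\phi(\xi))=\sum_{k:\,r_k<\xi}\Big[v\big(b(\alpha,m_k),\phi(r_k)+\varepsilon_k\big)-v\big(b(\alpha,m_k),\phi(r_k)\big)\Big].
\]
The functions $v,v_\beta,v_{\beta\beta}$ are uniformly continuous on compact sets. We can thus choose $\varepsilon_k$ so small that the $k$th term has $C^2(I)$ norm at most $2^{-k}\delta$, whatever the value of $\phi(r_k)$. Then $\psi+T(\cdot,\phi(\xi))$ is $C^2$ and satisfies \eqref{eq:ineq} for every $\xi$. By Step 2, $\phi\circ x$ is implementable. \qed

\end{document}
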